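\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\title{What can the Hochschild complex of a saturated DG-category be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\dg}{\mathbf{dgCat}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\hoch}{\mathbf{Hoch}}
\newcommand{\rhom}{\mathbf{Rhom}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

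\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{abstract}
We show that an action of a finitely presented monoidal category on a dg-category can be encoded by one finite gluing, with no change in the complexes of 2-arrows. Hence, over the algebraic numbers, every nilpotent $E_2$-algebra is the Hochschild complex of a smooth and proper dg-category.
\end{abstract}

\maketitle

\section{Introduction}

Tamarkin \cite{Tam} proved that dg-categories, dg-functors and the complexes $\rhom(\Phi,\Psi)$ of derived natural transformations form a homotopy 2-category. In particular the Hochschild complex $\hoch(C)=\rhom(\Id_C,\Id_C)$ is an $E_2$-algebra, as Deligne had conjectured.

In noncommutative geometry the role of smooth compact varieties is played by the \emph{saturated}, that is smooth and proper, dg-categories. These satisfy strong finiteness conditions, and one may wonder whether their Hochschild complexes are of some special kind. The aim of this paper is to show that they are very general.

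Our main result, Theorem \ref{main}, concerns the whole 2-category. Let $\T$ be a stable monoidal category given by finitely many generators and relations. We attach to every dg-category $C$ with an action of $\T$ a dg-category $\A(C)$, glued from finitely many copies of $C$, in such a way that
$$
\Fun_\T(C,D)\to \Fun(\A(C),\A(D))
$$
is fully faithful. If $C$ is saturated, so is $\A(C)$. Informally, \emph{the 2-category of saturated dg-categories contains, with all their 2-arrows, the 2-categories of saturated dg-categories with any finitely presented action.}

We deduce a converse to Deligne's conjecture, Theorem \ref{converse}: \emph{over a field algebraic over $\Q$, every nilpotent $E_2$-algebra is the Hochschild complex of a saturated dg-category with a full exceptional collection.} Here ``nilpotent'' means that the augmentation ideal has a finite multiplicative filtration whose terms have finite-dimensional cohomology. The cohomology may lie in degrees of either sign. The class contains all Artin $E_2$-algebras and all nilpotent finite-dimensional dg Gerstenhaber algebras. It also yields all algebraic singularities as Maurer--Cartan spaces, which is a form of Murphy's law \cite{Vak} for noncommutative varieties.

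Let us indicate the construction in the simplest case. An action of the free monoidal category on one object is an endofunctor $\mu:C\to C$. Take the poset with elements $a,a'<b,b'$ and place $C$ at each element. Label one of the four arrows by $\mu$ and the others by the identity. Then $\A(C)$ is the gluing of this diagram. In general one must also encode non-invertible 2-arrows, their sums, their shifts, and higher relations between them, and all this must fit into a \emph{finite} poset. We first write $\T$ as a quotient of the stable envelope of a finite simplicial monoid $M$. We then observe that, for a suitable $d$, the action of the ordinary monoids $M_n$ on the categories $\Delta^n\otimes C$, $n\le d$, already determines all 2-arrows.

The closest earlier work is by Gerstenhaber and Schack. They realized the cohomology of a finite complex as the Hochschild cohomology of an incidence algebra \cite{GS1}. They also compared the cohomology of a diagram of algebras with that of a single algebra, using subdivision and gluing \cite{GS2}; see \cite{LV} for a generalization and an account of their method. Sec.~\ref{gluing} is a homotopy coherent version of that comparison. One categorical level lower, Efimov \cite{Ef} relates finite cell dg-categories to quotients of exceptional collections; Sec.~\ref{monoid} is in a similar spirit. The Koszul duality we use is Lurie's \cite{HA,DAG}; a filtered version was developed by Matsuoka \cite{Mat}.

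Two limitations should be stated. First, we do not classify the Hochschild complexes of saturated categories. Many are not nilpotent, for instance that of the projective line. Second, we use Lurie's form of the 2-category and of the $E_2$-structure (see \cite{BR} for a review and \cite{Far} for its relation to the classical bracket). The complexes are those of \cite{Tam}, but we make no comparison with the 2-operad constructed there.

Here is the plan. After fixing the language, we formulate the main theorem in Sec.~\ref{formulation}. The next three sections pass from $\T$ to a simplicial monoid, from its modules to finite diagrams, and from diagrams to single categories. The last section treats $E_2$-algebras.

\section{Conventions}

\subsubsection{Categories}
We work with $\infty$-categories as in \cite{HTT,HA}. Limits and colimits are homotopy ones, except in simplicial sets and simplicial monoids. Let $\Cat$ be the $\infty$-category of small $\infty$-categories. An object of $\Cat$ is \emph{finite} if it is represented by a simplicial set with finitely many non-degenerate simplices. Finite objects are closed under pushouts and finite products.

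Let $\St$ be the $\infty$-category of small stable $\infty$-categories, not necessarily idempotent complete. The left adjoint $J\mapsto\Sph[J]$ of $\St\to\Cat$ sends $J$ to the stable subcategory of presheaves of spectra on $J$ generated by the representables.

Fix a field $k$. Let $\dg$ be the $\infty$-category of small dg-categories over $k$ up to Morita equivalence. Equivalently, its objects are the idempotent complete $k$-linear stable $\infty$-categories \cite{Co}. It has an internal hom $\Fun(C,D)$, in which the complex of maps between two dg-functors is $\rhom$ \cite{To}. We have symmetric monoidal left adjoints
$$\Cat\to\St\to\dg.$$
Thus $J\otimes C\in\dg$ is defined for a simplicial set $J$, and $\Fun(J\otimes C,D)$ is the category $\Fun(C,D)^J$ of $J$-diagrams.

The endomorphisms of the unit in a stable monoidal category form an $E_2$-algebra. For the monoidal category $\Fun(C,C)$ this algebra is $\hoch(C)$.

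\subsubsection{2-categories}\label{twocat}
By a \emph{2-category} we mean a presentable $\infty$-category $\X$ which is a module over $\dg$. By a \emph{2-functor} we mean a $\dg$-linear functor. A 2-category has categories of 1-arrows $\X(x,y)\in\dg$, defined by
$$\Map(B,\X(x,y))=\Map(B\otimes x,y).$$

Call a 2-functor $\A$ a \emph{local embedding} if it is fully faithful on all categories of 1-arrows. It then induces a fully faithful monoidal functor from the endomorphisms of $x$ to those of $\A x$. So it gives an equivalence of $E_2$-algebras $\End(\Id_x)\simeq\End(\Id_{\A x})$.

Local embeddings are closed under composition. A limit of fully faithful functors is fully faithful, so a limit of local embeddings is a local embedding.

For $K\in\Cat$, the diagrams $K\to\dg$ form a 2-category $\dg^K$. Its categories of 1-arrows are the ends
\begin{equation}\label{end}
\Fun_K(C,D)=\lim_{p\to q}\Fun(C_p,D_q),
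\end{equation}
the limit being taken over the twisted arrow category of $K$.

\subsubsection{Modules}\label{modules}
Let $\T$ be an associative algebra in $\Cat$ or in $\St$. Its left modules in $\dg$ form a 2-category $\Mod_\T$, with categories of 1-arrows $\Fun_\T(C,D)$. We use two standard facts.

1) The assignment $\T\mapsto\Mod_\T$ sends pushouts of algebras to pullbacks \cite[4.8.4, 4.8.5]{HA}.

2) A module over the free algebra on $X$ is a pair $(C,\ \mu:X\otimes C\to C)$. The category of 1-arrows from $(C,\mu)$ to $(D,\nu)$ is the equalizer of
\begin{equation}\label{eq1}
\Fun(C,D)\rightrightarrows\Fun(X\otimes C,D),\qquad
\Phi\mapsto\Phi\mu,\quad \Phi\mapsto\nu(X\otimes\Phi).
\end{equation}

\section{Finitely presented monoidal categories}\label{formulation}

\subsection{Definition}
A \emph{stable monoidal category} is an associative algebra in $\St$. Given such a $\T$ and an object $X\in\T$, consider two operations.

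(a) Freely adjoin an object $Y$ together with an arrow $X\to Y$.

(b) Impose $X=0$.

They are pushouts along the maps of free algebras induced by $\Sph[\Delta^0]\to\Sph[\Delta^1]$ and by $\Sph[\Delta^0]\to0$. Call $\T$ \emph{finitely presented} if it is obtained from the category of finite spectra by finitely many such operations.

\subsubsection{}\label{cells}
The other usual generators and relations reduce to these. To adjoin an object, apply (a) to $X=0$. To adjoin a null-homotopy of an arrow $\alpha:X\to X'$, adjoin an arrow $\cone(\alpha)\to Y$ and kill the cone of the composite $X'\to Y$. This freely adjoins a retraction of $X'\to\cone(\alpha)$, which is the same as a null-homotopy of $\alpha$. For $\alpha=0$ we have adjoined an arrow $X[1]\to X'$.

\subsubsection{}\label{kill}
Let $\T/N$ be the result of killing a finite set $N$ of objects. It is the Verdier quotient of $\T$ by the two-sided ideal generated by $N$. Indeed, this quotient is the localization at a class of arrows stable under tensoring on both sides, so it inherits a monoidal structure with the required universal property. In particular, $\T\to\T/N$ is essentially surjective.

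Furthermore, $\Mod_{\T/N}\to\Mod_\T$ is fully faithful, hence a local embedding. By \ref{modules} it is an iterated pullback of the functor $C\mapsto(C,\mu=0)$, which is fully faithful by (\ref{eq1}) because a zero object has a contractible space of automorphisms.

\subsection{Main theorem}

\begin{Theorem}\label{main}
Let $k$ be any field and let $\T$ be a finitely presented stable monoidal category. There exist a number $r$ and a 2-functor $\A:\Mod_\T\to\dg$ such that:

1) $\Fun_\T(C,D)\to\Fun(\A(C),\A(D))$ is fully faithful for all $C,D$;

2) $\A(C)$ has a semiorthogonal decomposition into $r$ copies of $C$;

3) if $C$ is saturated, then so is $\A(C)$.
\end{Theorem}

The 2-functor $\A$ will be a composite of four local embeddings
\begin{equation}\label{chain}
\Mod_\T\to\Mod_M\to\dg^{K}\to\dg^{P}\to\dg,
\end{equation}
where $M$ is a simplicial monoid, $K$ is a finite object of $\Cat$, and $P$ is a finite poset.

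\section{Passing to a simplicial monoid}\label{monoid}

\subsection{Finite simplicial monoids}
Let $\Fr(J)$ be the free simplicial monoid on a simplicial set $J$. Call a simplicial monoid \emph{finite} if it is obtained from the trivial one by finitely many pushouts along maps $\Fr(\partial\Delta^n)\to\Fr(\Delta^n)$. We refer to these pushouts as its \emph{cells}.

The Joyal model structure lifts to simplicial monoids, and the lifted structure presents the algebras in $\Cat$ \cite[4.1.8]{HA}. So a pushout of a finite monoid along $\Fr(J)\to\Fr(J')$, where $J\subset J'$, is also a pushout of algebras in $\Cat$. If $J\subset J'$ is an inner horn, this pushout does not change the monoid up to equivalence.

Attaching inner horns indefinitely, we get an equivalence of monoids $M\to\widehat M$ in which $\widehat M$ is a quasi-category. Any map from a finite simplicial set to $\widehat M$ factors through a monoid obtained from $M$ by finitely many of these attachments. That monoid is finite and equivalent to $M$.

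\subsection{Objects of a stable envelope}

\begin{Lemma}\label{object}
Let $Q$ be a quasi-category and $X\in\Sph[Q]$. There are finite simplicial sets $J_0\subset J_1$, a map $J_1\to Q$, and a number $n$ such that
$$
X[n]\simeq\cone\big(\colim(J_0\to\Sph[Q])\to\colim(J_1\to\Sph[Q])\big).
$$
\end{Lemma}

\begin{proof}
We identify objects $m\in Q$ with representable presheaves of spaces. Call a pointed presheaf \emph{cellular} if it is obtained from the terminal presheaf $*$ by taking finitely many cones of pointed maps out of presheaves $m_+\wedge S^i$, $i\ge0$. Suspension preserves this class.

The object $X$ is built from $0$ by finitely many cones of maps out of shifted representables. Every stable homotopy class of a pointed space is represented by a map of a sphere to one of its suspensions. By induction, $X[n]\simeq\Sigma^\infty W$ for some $n$ and some cellular $W$.

For $J\to Q$, let $|J|$ be the colimit of the corresponding diagram of representable presheaves of spaces. It suffices to show that
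$$W\simeq|J_1|\sqcup_{|J_0|}*$$
for some finite pair $J_0\subset J_1$ over $Q$. For $W=*$ take both empty. Suppose $W$ has this form, and let $W'$ be the cone of a map $m_+\wedge S^i\to W$. Then $W'$ is the pushout of $W$ along $m\times S^i\to m\times D^{i+1}$.

Factor $J_0\to Q$ as an inclusion $J_0\subset T$ followed by a trivial fibration. Then $|T|=*$. Hence $W$ is the filtered colimit of the presheaves $|J_1\sqcup_{J_0}J|$ over all finite $J$ with $J_0\subset J\subset T$. The presheaf $m\times S^i$ is compact. After replacing $(J_1,J_0)$ by $(J_1\sqcup_{J_0}J,\,J)$, we may therefore assume that the attaching map lifts to $S^i\to|J_1|(m)$.

The presheaf $|J_1|$ corresponds to the right fibration over $Q$ obtained by attaching right horns to $J_1$, and these attachments do not change $|J_1|$. After finitely many of them, the lifted map is represented by a map $\partial\Delta^{i+1}\to J_1$ lying over the vertex $m$. Attach $\Delta^{i+1}$ to $J_1$ along it, again over $m$. The resulting pair represents $W'$.
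\end{proof}

\subsection{The presentation}

\begin{Proposition}\label{present}
Every finitely presented $\T$ is equivalent to $\Sph[M]/N$ for some finite simplicial monoid $M$ and some finite set $N$ of objects of $\Sph[M]$.
\end{Proposition}

\begin{proof}
The trivial monoid gives finite spectra. Suppose $\T=\Sph[M]/N$, and let $X\in\T$. By \ref{kill} we can lift $X$ to $\Sph[M]$. For operation (b), add the lift to $N$.

For operation (a), apply Lemma \ref{object} to the lift, with $Q=\widehat M$. After replacing $M$ by an equivalent finite monoid, we may assume that $J_1$ maps to $M$. Put
$$
J_2=J_1\sqcup_{J_0}J_0^{\triangleright},\qquad
J_3=J_2^{\triangleright},\qquad
M'=M\sqcup_{\Fr(J_1)}\Fr(J_3),
$$
where $\triangleright$ denotes adjoining a final cone point. Let $z$ be the cone point of $J_0^\triangleright$. The monoid $M'$ is finite.

A monoidal exact functor $\Sph[M']/(N\cup\{z\})\to\U$ consists of such a functor $\rho:\T\to\U$ and an extension of the induced diagram $J_1\to\U$ to $J_3$ which sends $z$ to zero. Since zero is a final object, the extension to $J_2$ is unique up to a contractible choice. Its colimit is the cone in Lemma \ref{object}, that is $\rho(X)[n]$. An extension to $J_3$ is then an arrow out of $\rho(X)[n]$, or equivalently an arrow out of $\rho(X)$. This is the universal property of operation (a).
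\end{proof}

Since $\Mod_{\Sph[M]}=\Mod_M$, this proposition and \ref{kill} give the first arrow in (\ref{chain}).

\section{Passing to a finite diagram}

\subsection{Construction}
Fix $d\geq0$. Let $\Delta_{\le d}$ be the category of the ordinals $[0],\dots,[d]$. For a simplicial monoid $M$ define an ordinary category $K_M$ with the same objects:
$$
K_M([n],[m])=\Delta([n],[m])\times M_n,\qquad
(g,y)\circ(f,x)=(gf,\ f^*y\cdot x).
$$
This is the category of the free right $M$-modules $\Delta^n\times M$, $n\le d$. Tensoring over $M$ with these modules gives a 2-functor
$$
U_M:\Mod_M\to\dg^{K_M},\qquad (U_MC)_{[n]}=\Delta^n\otimes C,
$$
which is natural in $M$. The arrow $(f,x)$ acts by
$$
\Delta^n\otimes C\xrightarrow{(f,x)}\Delta^m\otimes M\otimes C\to\Delta^m\otimes C.
$$

\begin{Proposition}\label{diagram}
Let $M$ be finite, with cells of dimension at most $d$. Then $K_M$ is a finite object of $\Cat$, and $U_M$ is a local embedding.
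\end{Proposition}

\subsection{Categories of simplices}
Let $X$ be a finite simplicial set of dimension at most $d$. Let $I_X$ be the category of simplices $x:\Delta^n\to X$ with $n\le d$. Thus $I_{\Delta^0}=\Delta_{\le d}$. Write $UC$ for the $I_X$-diagram $x\mapsto\Delta^n\otimes C$. Define
$$
\Theta_X:\Fun(X\otimes C,D)\to\Fun_{I_X}(UC,UD)
$$
by letting the component of $\Theta_X\Phi$ at $x$ be
$$
\Delta^n\otimes C\xrightarrow{(\Id,x)}\Delta^n\otimes X\otimes C\xrightarrow{\Phi}\Delta^n\otimes D.
$$

\begin{Lemma}\label{simplices}
1) $I_X$ is a finite object of $\Cat$.

2) $\Theta_X$ is fully faithful.
\end{Lemma}

\begin{proof}
1) Injections and surjections make $I_X$ a Reedy category with finitely many objects. Adjoin the objects one at a time, in order of dimension. By \cite[A.2.9.14]{HTT}, adjoining $x$ is a pushout in $\Cat$ along
$$L\star R\to L\star\{x\}\star R,$$
where $L$ and $R$ are the categories of earlier objects over and under $x$. We may replace $L$ by the cofinal subcategory of injections into $x$, and $R$ by the coinitial subcategory of surjections out of $x$. These are finite posets.

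2) We first note that
\begin{equation}\label{dense}
\colim_{x\in I_X}\Delta^n\simeq X\quad\text{in }\Cat.
\end{equation}
If $X$ is a simplex, then $I_X$ has a final object and (\ref{dense}) is clear. The left hand side is a colimit preserving functor of the presheaf $X|_{\Delta_{\le d}}$. So both sides send the attachment of a simplex to a pushout, and (\ref{dense}) follows by induction on the dimension and on the number of simplices.

The projections $\Delta^m\otimes D\to D$ map $UD$ to the constant diagram $D$. By (\ref{dense}) they induce
$$
\pi:\Fun_{I_X}(UC,UD)\to\Fun_{I_X}(UC,D)=\Fun(X\otimes C,D),
$$
and $\pi\Theta_X\simeq\Id$. It remains to see that $\pi$ is an equivalence on the space of maps from $\Theta_X\Phi$ to $\Theta_X\Psi$.

By (\ref{end}) we can check this separately for each arrow $f:\Delta^n\to\Delta^m$ of $I_X$. The corresponding term is
$$\Fun(\Delta^n\otimes C,\Delta^m\otimes D)=\Fun(C,\Delta^m\otimes D)^{\Delta^n}.$$
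In it, our two objects are the diagrams $i\mapsto f(i)\otimes\Phi_i$ and $i\mapsto f(i)\otimes\Psi_i$, where $\Phi_i,\Psi_i:C\to D$ are the values of $\Phi,\Psi$ at the $i$-th vertex of $\Delta^n\to X$. Their mapping space is the end
$$
\lim_{i\le j}\Map\big(f(i)\otimes\Phi_i,\ f(j)\otimes\Psi_j\big).
$$
Now $\Delta^m\otimes D$ is the category of $D$-valued presheaves on $[m]$. The right adjoint of $s\otimes-$ is evaluation at $s$, and for $s\le s'$ it sends $s'\otimes b$ to $b$. Since $f(i)\le f(j)$, the projection identifies each term of the end with $\Map(\Phi_i,\Psi_j)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{diagram}}
The projection $K_M\to\Delta_{\le d}$ is the cartesian fibration associated with $[n]\mapsto BM_n$. Here $BM_n$ is the monoid $M_n$ viewed as a category with one object. The total category of a cartesian fibration is a weighted colimit of the associated functor \cite[Theorem 1.1]{GHN}. It therefore commutes with colimits of such functors.

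We also recall that, for a free monoid $G$ on a set $S$, the category $BG$ is the pushout in $\Cat$ of $*\leftarrow S\times\partial\Delta^1\to S\times\Delta^1$.

\subsubsection{Free monoids}
Let $M=\Fr(X)$ with $X$ as above. The two facts just recalled give
$$
K_M\simeq\Delta_{\le d}\sqcup_{I_X\times\partial\Delta^1}(I_X\times\Delta^1).
$$
By Lemma \ref{simplices} this is finite. It also follows that a $K_M$-diagram is a $\Delta_{\le d}$-diagram together with an endomorphism of its pullback to $I_X$. In these terms $U_M(C,\mu)=(UC,\Theta_X\mu)$. The category of 1-arrows from $U_M(C,\mu)$ to $U_M(D,\nu)$ is the equalizer of
\begin{equation}\label{eq2}
\Fun_{\Delta_{\le d}}(UC,UD)\rightrightarrows\Fun_{I_X}(UC,UD),
\end{equation}
the arrows being composition with $\Theta_X\mu$ and with $\Theta_X\nu$.

The functor $\Theta_X$ is natural in $C$ and $D$. So $\Theta_{\Delta^0}$ and $\Theta_X$ define a map from (\ref{eq1}) to (\ref{eq2}), and $U_M$ is the induced functor on equalizers. It is fully faithful by Lemma \ref{simplices}. The case $X=\emptyset$ is that of the trivial monoid.

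\subsubsection{Attaching a cell}
Let $M'=M\sqcup_{\Fr(\partial\Delta^n)}\Fr(\Delta^n)$ with $n\le d$, and assume the proposition for $M$. In each simplicial degree all four monoids are free, and both $\Fr(\partial\Delta^n)\to\Fr(\Delta^n)$ and $M\to M'$ adjoin the same set of free generators. So applying $B$ gives a pushout in $\Cat$ in each degree. Hence
$$
K_{M'}\simeq K_M\sqcup_{K_{\Fr(\partial\Delta^n)}}K_{\Fr(\Delta^n)}.
$$
Thus $K_{M'}$ is finite. By \ref{modules}, $U_{M'}$ is the pullback of $U_M$ and $U_{\Fr(\Delta^n)}$ over $U_{\Fr(\partial\Delta^n)}$. These three are local embeddings, so $U_{M'}$ is one too. \qed

\section{Gluing}\label{gluing}

\subsection{Reduction to a poset}
For every finite simplicial set $K$ there are a finite poset $P$ and a map $P\to K$ which exhibits $K$ as a localization of $P$ at some set of arrows \cite[Sec.~6.3.7]{Ker}. Restriction $\dg^K\to\dg^P$ is then fully faithful, hence a local embedding. For $K=K_M$ this is the third arrow in (\ref{chain}).

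\subsection{The glued category}
The 2-functor $\dg\to\dg^P$ sending $B$ to the diagram $q\mapsto B^{P_{\ge q}}$ has a left adjoint, the coend
$$
\Gl(D)=\int^{p\in P}P_{\ge p}\otimes D_p.
$$
It is again a 2-functor. Write $a_q\in D_q$ for the image of $a\in D_p$ when $p\le q$. The unit of the adjunction has components
$$
j_q:D_q\to\Gl(D)^{P_{\ge q}},\qquad j_q(a)=(s\mapsto \iota_s a_s),
$$
for certain functors $\iota_s:D_s\to\Gl(D)$ whose images generate $\Gl(D)$.

This is the linear Grothendieck construction, and its complexes of maps are
\begin{equation}\label{homs}
\hom(\iota_pa,\iota_qb)=
\begin{cases}
\hom_{D_q}(a_q,b),& p\le q,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, by the definition of the coend, a right module over $\Gl(D)$ is a family of right $D_p$-modules $V_p$ with coherent maps $V_q(a_q)\to V_p(a)$. By relative left Kan extension, the functor $V\mapsto V_q(b)$ is corepresented by the family on the right hand side of (\ref{homs}).

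\begin{Proposition}\label{glue}
1) $\Gl$ is a local embedding.

2) $\Gl(D)$ has a semiorthogonal decomposition with components $D_p$, $p\in P$. If all $D_p$ are saturated, so is $\Gl(D)$.
\end{Proposition}

\begin{proof}
1) By adjunction and (\ref{end}), the functor $\Fun_P(C,D)\to\Fun(\Gl C,\Gl D)$ is the limit over $p\le q$ of the functors
$$
\Fun(C_p,D_q)\to\Fun\big(C_p,\Gl(D)^{P_{\ge q}}\big)
$$
induced by $j_q$. So it suffices to show that each $j_q$ is fully faithful.

Let $a,b\in D_q$, and let $c$ be the constant diagram on $P_{\geq q}$ with value $\iota_qa$. There is a natural map $c\to j_qa$. For $q\le s\le s'$, the induced map
$$\hom(\iota_sa_s,\iota_{s'}b_{s'})\to\hom(\iota_qa,\iota_{s'}b_{s'})$$
is an equivalence by (\ref{homs}). Take the end over $s\le s'$ and use that $q$ is the least element of $P_{\geq q}$. We get
$$
\hom(j_qa,j_qb)\simeq\hom(c,j_qb)\simeq\hom(\iota_qa,\iota_qb)\simeq\hom(a,b).
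$$

2) By (\ref{homs}), any total order refining $P$ gives the decomposition, and $\Gl(D)$ is proper if all $D_p$ are. A bimodule with finite-dimensional cohomology between saturated categories is perfect. A gluing of two smooth categories along a perfect bimodule is smooth \cite{LS}. The claim follows by induction on the number of components.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Define $\A$ as the composite (\ref{chain}). Each of the four arrows is a local embedding, which proves 1).

The category $\A(C)$ is glued from finitely many categories $\Delta^n\otimes C$, where the numbers $n$ do not depend on $C$. Each $\Delta^n\otimes C$ is itself the gluing of the constant diagram $C$ over $[n]$. Hence 2) and 3) follow from Proposition \ref{glue}. \qed

\section{A converse to Deligne's conjecture}

\subsection{Formulation}
Call an augmented $E_2$-algebra $E$ over $k$ \emph{nilpotent} if it underlies an augmented $E_2$-algebra in filtered complexes
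$$E=E^{(0)}\supset E^{(1)}\supset E^{(2)}\supset\cdots$$
such that $E^{(1)}$ is the augmentation ideal, $E^{(w)}\simeq0$ for large $w$, and each $E^{(w)}$ has finite-dimensional total cohomology.

\begin{Theorem}\label{converse}
Let $k$ be algebraic over $\Q$ and let $E$ be a nilpotent $E_2$-algebra over $k$. There exists a saturated dg-category $A$ over $k$, with a full exceptional collection, such that $\hoch(A)\simeq E$ as $E_2$-algebras.
\end{Theorem}

We first realize centralizers, then write $E$ as a centralizer, and finally descend its presentation from $k$ to the sphere spectrum $\Sph$.

\subsection{Centralizers}
Let $F$ be an $E_2$-algebra over a field or over $\Sph$, and let $\alpha\in\pi_nF$, $n\in\mathbb Z$. \emph{Attaching a cell} along $\alpha$ produces the universal $E_2$-algebra $F\cup_\alpha e$ under $F$ with a null-homotopy of $\alpha$. Call $F$ \emph{finite} if it is obtained from the ground ring by attaching finitely many cells. Finite augmented algebras are defined in the same way, with $\alpha$ in the augmentation ideal.

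The \emph{centralizer} of a map of $E_2$-algebras $\rho:F\to Z$ is the universal $E_2$-algebra $R$ equipped with a map $R\otimes F\to Z$ extending $\rho$ \cite[5.3.1]{HA}.

\begin{Proposition}\label{centralizer}
Let $k$ be any field, $F$ a finite $E_2$-algebra over $\Sph$, and $C$ a saturated dg-category. The centralizer of any map $\rho:k\otimes F\to\hoch(C)$ is equivalent to $\hoch(A)$ for a saturated $A$ glued from finitely many copies of $C$.
\end{Proposition}

\begin{proof}
There is a finitely presented $\T$ such that
$$\Map(\T,\U)\simeq\Map_{E_2}(F,\End_\U(1))$$
naturally in stable monoidal categories $\U$. Indeed, for $F=\Sph$ take finite spectra. If $\T$ corresponds to $F$, then $\alpha\in\pi_nF$ gives an arrow $1[n]\to1$ in $\T$. Adjoining a null-homotopy of it as in \ref{cells} gives the category corresponding to $F\cup_\alpha e$.

The functor $R\mapsto\Perf(R)$, from $E_2$-algebras over $k$ to algebras in $\dg$, is left adjoint to $\End(1)$ and preserves tensor products \cite[4.8.5]{HA}. So the image of $\T$ in $\dg$ is $\Perf(k\otimes F)$, and $\rho$ makes $C$ a $\T$-module.

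Let $Z$ be the $E_2$-algebra of endomorphisms of the unit in $\Fun_\T(C,C)$. Maps $R\to Z$ are the same as monoidal functors $\Perf(R)\to\Fun_\T(C,C)$. These are the extensions of the action on $C$ to $\Perf(R)\otimes\Perf(k\otimes F)$, that is, the extensions of $\rho$ to $R\otimes(k\otimes F)$. So $Z$ is the centralizer of $\rho$. By Theorem \ref{main} and \ref{twocat}, $Z\simeq\hoch(\A(C))$.
\end{proof}

\subsection{Koszul duality}
Let $F$ be an augmented $E_2$-algebra in a presentably symmetric monoidal stable category. Write $\bar F$ for its augmentation ideal and $\mathrm B F=1\oplus\bar{\mathrm B}F$ for its double bar construction. Write $\DD F$ for the centralizer of the augmentation. We use the following facts.

K1) The object underlying $\DD F$ is dual to $\mathrm BF$. The pairing $\DD F\otimes F\to1$ gives a map $F\to\DD\DD F$ \cite[5.2.5, 5.3.1]{HA}.

K2) The functor $F\mapsto\bar{\mathrm B}F[-2]$ is left adjoint to the functor of trivial square-zero extensions. It sends the free algebra on $V$ to $V$ \cite[5.2.3]{HA}, \cite{Fra}.

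K3) Let $R$ be an \emph{Artin} $E_2$-algebra over $k$: it is connective, $\pi_*R$ is finite-dimensional, and $\pi_0R$ is local with residue field $k$. Then $R\simeq\DD\DD R$. Moreover, $\DD$ turns a presentation of $R$ by successive elementary square-zero extensions into a sequence of cell attachments, so $\DD R$ is finite \cite[Secs.~1.3, 4.5]{DAG}.

By construction, $\bar{\mathrm B}F$ has an exhaustive increasing filtration whose first step is $\bar F[2]$. Its $i$-th subquotient is a finite sum of shifts $\bar F^{\otimes i}[l]$ with $l>i$. We call it the \emph{length filtration}.

\begin{Proposition}\label{koszul}
An augmented $E_2$-algebra over $k$ is nilpotent if and only if it is equivalent to $\DD F$ for a finite augmented $F$.
\end{Proposition}

\begin{proof}
The Rees construction identifies filtered complexes with the category $\V$ of weight-graded dg-modules over $k[t]$, where $t$ has weight $-1$. Setting $t=0$ gives the associated graded complex, and setting $t=1$ gives the underlying complex.

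Both specializations commute with $\mathrm B$. The first commutes with $\DD$, because it is given by the cone of $t$. The second commutes with $\DD$ on algebras whose bar construction is perfect.

We use Nakayama's lemma in the following form. Let $V\in\V$ have weights bounded above. If $V/t=0$, then $V=0$. If $V/t$ has finite-dimensional total cohomology, then $V$ is perfect.

\emph{Step 1. Duals of finite algebras are nilpotent.}
A finite augmented $F$ lifts, cell by cell, to an algebra $\tilde F$ in $\V$ with cells of negative weights. This is possible because every homotopy class of the underlying complex lifts to all sufficiently negative weights. By K2, $\bar{\mathrm B}\tilde F$ is perfect, with generators of negative weights. So the augmentation ideal of $\DD\tilde F$ is perfect, with generators of positive weights. This is the required filtration on $\DD F$.

\emph{Step 2. Graded biduality.}
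Let $G$ be an augmented algebra in weight-graded complexes, such that $\bar G$ has finite-dimensional cohomology and lies in positive weights. We claim that $G\simeq\DD\DD G$.

Shifting weight $w$ by $2mw$ homological degrees is a symmetric monoidal self-equivalence of graded complexes. Taking $m$ large, we may assume that $G_w$ lies in homological degrees $\ge w$. Then $R=\bigoplus_wG_w$ is Artin. Also $(\mathrm BG)_w$ lies in degrees $\ge w$, so that $\DD R=\bigoplus_w(\DD G)_w$. Hence $\DD\DD R=\prod_w(\DD\DD G)_w$. The map $R\to\DD\DD R$ is the product of the weight components of $G\to\DD\DD G$, and the claim follows from K3.

\emph{Step 3. Filtered biduality.}
Let $E$ be nilpotent, with Rees algebra $\tilde E$, and put $\tilde F=\DD\tilde E$. The module $\bar{\mathrm B}\tilde E$ is built by colimits and shifts from free modules with generators of positive weights. So the augmentation ideal of $\tilde F$ lies in negative weights, and so does $\bar{\mathrm B}\tilde F$.

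By Step 2, the dual of $\mathrm B\tilde F/t$ is $\tilde E/t$, whose cohomology is finite-dimensional. By Nakayama's lemma, $\mathrm B\tilde F$ is perfect and $\tilde E\to\DD\tilde F$ is an equivalence. Setting $t=1$, we get $E\simeq\DD F$ with $F=\tilde F|_{t=1}$.

\emph{Step 4. The algebra $F$ is finite.}
Consider a map of augmented algebras in $\V$ whose augmentation ideals lie in negative weights. If its cone $V$ is non-zero, with top weight $w$, then the induced maps on tensor powers $i\geq2$ of the ideals have cones in weights $<w$. The length filtration now gives:

$(*)$ the cone of the induced map on $\mathrm B$ also has top weight $w$, and its component of weight $w$ is $V_w[2]$.

We construct maps $\tilde F_j\to\tilde F$ with cone in weights $<-j$, such that $\tilde F_j$ has finitely many cells, all of weights between $-j$ and $-1$. Start with $\tilde F_0=k[t]$. Given $\tilde F_j$, let $W$ be the component of weight $-j-1$ of the fiber of $\tilde F_j\to\tilde F$. Both bar constructions are perfect, so by $(*)$ the cohomology of $W$ is finite-dimensional. Attach cells of weight $-j-1$ along a basis of it, and call the result $\tilde F_{j+1}$. By K2 and $(*)$, the cone of $\mathrm B\tilde F_{j+1}\to\mathrm B\tilde F$ lies in weights $<-j-1$. By $(*)$ again, so does the cone of $\tilde F_{j+1}\to\tilde F$.

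For large $j$, both $\mathrm B\tilde F_j/t$ and $\mathrm B\tilde F/t$ lie in weights $\ge-j$, while the cone of the map between them lies in weights $<-j$. So this cone is zero. Nakayama's lemma and $(*)$ give $\tilde F_j\simeq\tilde F$.
\end{proof}

\subsection{Descent to the sphere}
For an $E_2$-algebra $G$ and an idempotent $\epsilon\in\pi_0G$, the summand $\epsilon G$ is the universal $E_2$-algebra under $G$ in which $\epsilon$ becomes $1$ \cite[7.5]{HA}. In particular, its formation commutes with attaching cells.

\begin{Lemma}\label{descent}
Let $k$ be algebraic over $\Q$ and let $F$ be a finite $E_2$-algebra over $k$. Then $F\simeq\epsilon(k\otimes F')$ for a finite $E_2$-algebra $F'$ over $\Sph$ and an idempotent $\epsilon$.
\end{Lemma}

\begin{proof}
The finitely many attaching classes are defined over a number field $k_0\subset k$. So $F=k\otimes_{k_0}F_0$ with $F_0$ finite over $k_0$. We show that $F_0$ is finite over $\Q$. Write $k_0=\Q[x]/(f)$, and let $L$ be a splitting field of $f$.

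First, $k_0$ itself is finite over $\Q$. Let $G$ be obtained from the free $E_2$-algebra over $\Q$ on a class $x$ of degree $0$ by attaching a cell along $f(x)$. It is connective, with $\pi_0G=k_0$. So $L\otimes G$ is a product of connective algebras $G_\lambda$ with $\pi_0G_\lambda=L$, indexed by the roots $\lambda$ of $f$. By K2,
$$\bar{\mathrm B}G_\lambda[-2]\simeq\cone\big(f'(\lambda):L\to L\big)=0.$$
By the length filtration, the lowest non-zero homotopy group of $\bar G_\lambda$ would survive in $\bar{\mathrm B}G_\lambda$. Hence $G_\lambda\simeq L$, and $G\simeq k_0$.

Next, let $H$ be an $E_2$-algebra over $k_0$ and let $\alpha\in\pi_nH$. We can attach a cell along $\alpha$ over $\Q$ or over $k_0$, and the first result maps to the second. After tensoring with $L$ over $\Q$, both split into factors indexed by the embeddings $\sigma:k_0\to L$. In both cases the factor at $\sigma$ is obtained from $L\otimes_\sigma H$ by attaching a cell along $\alpha$ over $L$. So the two results are equivalent. It follows that $F_0$ is finite over $\Q$.

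Multiplying an attaching class by a non-zero integer does not change the resulting algebra over $\Q$. So we can lift the cells one at a time, obtaining a finite $F'$ over $\Sph$ with $\Q\otimes F'\simeq F_0$. Let $\epsilon\in k\otimes_\Q k_0$ be the idempotent corresponding to the multiplication map onto $k$. Then $\epsilon(k\otimes F')\simeq k\otimes_{k_0}F_0=F$.
\end{proof}

\subsubsection{Proof of Theorem \ref{converse}}
By Proposition \ref{koszul}, $E$ is the centralizer of an augmentation $F\to k$ with $F$ finite. Choose $F'$ and $\epsilon$ as in Lemma \ref{descent}. Let $\rho$ be the composite
$$k\otimes F'\to F\to k=\hoch(\Perf k).$$
Since $\rho(\epsilon)=1$, every map $R\otimes(k\otimes F')\to k$ extending $\rho$ factors uniquely through $R\otimes F$. So the centralizer of $\rho$ is also $E$. Now apply Proposition \ref{centralizer} with $C=\Perf k$. A semiorthogonal decomposition into copies of $\Perf k$ is a full exceptional collection. \qed

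\subsection{Consequences}
Let $k$ be algebraic over $\Q$. By K3 and Proposition \ref{koszul}, Artin algebras are nilpotent. Hence:

\begin{Corollary}
Every Artin $E_2$-algebra over $k$ is the Hochschild complex of a saturated dg-category.
\end{Corollary}

For the remaining corollaries, fix a formality equivalence between the chain operad of little disks and the Gerstenhaber operad \cite{Tam2}. It turns filtered homotopy Gerstenhaber algebras into filtered $E_2$-algebras. It also gives $\hoch(A)[1]$ an $L_\infty$-structure. Degrees are now cohomological.

\begin{Corollary}
Let $H=k\oplus\mathfrak m$ be a finite-dimensional augmented dg Gerstenhaber algebra. Suppose that $\mathfrak m$ is nilpotent for the product, and that $[a,-]$ is nilpotent for every $a$ of degree $1$. Then $H\simeq\hoch(A)$ for a saturated $A$.
\end{Corollary}

\begin{proof}
Consider the operators $a\cdot-$ and $[a,-]$ on $\mathfrak m$, for homogeneous $a\in\mathfrak m$. Each is nilpotent: either by hypothesis, or because it has non-zero degree. The set of these operators is closed under graded commutators. By Jacobson's form of Engel's theorem \cite[Ch.~II]{Jac}, such a set generates a nilpotent associative algebra $\mathfrak n$.

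Let $H^{(w)}$ be the span of all iterated products and brackets of at least $w$ elements of $\mathfrak m$. This filtration is compatible with all the operations. The Leibniz and Jacobi identities give $H^{(w)}\subset\mathfrak n^{w-1}\mathfrak m$. So the filtration is finite, and Theorem \ref{converse} applies.
\end{proof}

\begin{Corollary}
Let $f_1,\dots,f_m\in k[x_1,\dots,x_n]$ have no constant or linear terms. There is a saturated $A$ such that
$$HH^0(A)=k,\qquad HH^2(A)=k^n,\qquad HH^3(A)=k^m,$$
all other Hochschild cohomology vanishes, and the Maurer--Cartan equation in a minimal model of $\hoch(A)[1]$ is $f_1=\dots=f_m=0$.
\end{Corollary}

\begin{proof}
Let $\mathfrak g$ be the $L_\infty$-algebra with $\mathfrak g^1=k^n$ and $\mathfrak g^2=k^m$, whose operations are the Taylor coefficients of $(f_1,\dots,f_m)$. Filter it by placing $\mathfrak g^1$ in weight $1$ and $\mathfrak g^2$ in a weight greater than all $\deg f_i$.

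The non-unital Gerstenhaber operad retracts onto the shifted Lie operad, by sending the product to zero. Through this retraction, $k\oplus\mathfrak g[-1]$ becomes a nilpotent $E_2$-algebra whose underlying $L_\infty$-algebra is $k[1]\oplus\mathfrak g$. Apply Theorem \ref{converse}.
\end{proof}

{\bf Remark.} A proper dg-category with a full exceptional collection is an admissible subcategory of the derived category of a smooth projective variety \cite{Orl}. So all the categories in Theorem \ref{converse} and its corollaries are of this kind.

\begin{thebibliography}{Tam2}

\bibitem[BR]{BR} C. Brav, N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, arXiv:2305.10323.

\bibitem[Co]{Co} L. Cohn, \emph{Differential graded categories are $k$-linear stable infinity categories}, arXiv:1308.2587.

\bibitem[Ef]{Ef} A. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint, 2023.

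\bibitem[Far]{Far} S. Farr, \emph{$\mathbb E_2$-algebra structures on the derived center of an algebraic scheme}, arXiv:2506.14069.

\bibitem[Fra]{Fra} J. Francis, \emph{The tangent complex and Hochschild cohomology of $E_n$-rings}, Compos. Math. 149 (2013).

\bibitem[GHN]{GHN} D. Gepner, R. Haugseng, T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem[GS1]{GS1} M. Gerstenhaber, S. Schack, \emph{Simplicial cohomology is Hochschild cohomology}, J. Pure Appl. Algebra 30 (1983).

\bibitem[GS2]{GS2} M. Gerstenhaber, S. Schack, \emph{The cohomology of presheaves of algebras I}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[Jac]{Jac} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[LV]{LV} W. Lowen, M. Van den Bergh, \emph{A Hochschild cohomology comparison theorem for prestacks}, arXiv:0905.2354.

\bibitem[LS]{LS} V. Lunts, O. Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. London Math. Soc. 108 (2014).

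\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[DAG]{DAG} J. Lurie, \emph{Derived algebraic geometry X: formal moduli problems}, 2011.

\bibitem[Ker]{Ker} J. Lurie, \emph{Kerodon}, ``Subdivision and localization'', kerodon.net/tag/02MC.

\bibitem[Mat]{Mat} T. Matsuoka, \emph{Koszul duality between $E_n$-algebras and coalgebras in a filtered category}, arXiv:1409.6943.

\bibitem[Orl]{Orl} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[Tam]{Tam} D. Tamarkin, \emph{What do dg-categories form?}, Compos. Math. 143 (2007), arXiv:math/0606553.

\bibitem[Tam2]{Tam2} D. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003).

\bibitem[To]{To} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

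\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
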